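\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Equigenerated monomial ideals failing the WLP]{A short proof of the
bounds for equigenerated monomial ideals failing the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altafi and Boij found the least value in degree $d$ of the Hilbert function of
an artinian algebra that is defined by monomials of degree $d$ and fails the
weak Lefschetz property. We give a short elementary proof of their result. It
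rests on Haj\'os' lemma on sparse polynomials and, in three variables, on adding
up the exponents that occur in one form. We also give a short proof of their
classification of the ideals of degree $d$ invariants of
$\mathbb{Z}/d\mathbb{Z}$ that have the weak Lefschetz property.
\end{abstract}
\maketitle

\section{Introduction}

A graded artinian algebra $A$ has the \emph{weak Lefschetz property} (WLP) if
multiplication by some linear form is injective or surjective from $A_j$ to
$A_{j+1}$ for each $j$. Let $S=\K[x_1,\dots,x_n]$, where $\K$ has characteristic
zero, and let $I$ be an artinian ideal generated by monomials of degree $d$. The
first map at which $S/I$ can fail the WLP goes from degree $d-1$ to degree $d$.
Mezzetti and Mir\'o-Roig \cite{MM} determined how few generators $I$ can have
when this map fails to be injective. Altafi and Boij \cite{AB} treated
surjectivity, and obtained sharp bounds for the value
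$H_{S/I}(d)=\dim_\K(S/I)_d$ of the Hilbert function. The purpose of this note is
to give a simpler proof of their two main theorems
\cite[Theorems 1.1 and 1.2]{AB}. The first concerns three variables.

\begin{thm}\label{thm:three}
Let $n=3$ and $d\geq 2$. If an artinian ideal $I$ is generated by monomials of
degree $d$ and $S/I$ fails the WLP, then
\[
H_{S/I}(d)\geq
\begin{cases}
3d-3 & \text{for odd $d$,}\\
3d-2 & \text{for even $d$.}
\end{cases}
\]
The bound is attained for every $d\geq 3$. For $d=2$ there is no such ideal.
\end{thm}

The exception at $d=2$ is not mentioned in the statement in \cite{AB}, but is
noted in \cite[Remark 2]{AL1}. The second theorem covers all larger $n$.

\begin{thm}\label{thm:four}
Let $n\geq 4$ and $d\geq 2$. If an artinian ideal $I$ is generated by monomials
of degree $d$ and $S/I$ fails the WLP, then $H_{S/I}(d)\geq 2d$. The bound is
attained for all such $n$ and $d$.
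\end{thm}

Altafi and Lundqvist use these results in \cite{AL1,AL2}, and we know of no
proof other than the original one. That proof passes to a form in the inverse
system and bounds the number of its terms having a given degree in one variable.
The bound comes from minors of Toeplitz matrices, whose non-vanishing is deduced
from the strong Lefschetz property in two variables, and for $n\geq 4$ from a
further induction on $n$. The case $n=3$ is completed by Stanley's theorem on
monomial complete intersections and by separate decompositions of the support
for four triples of degrees.

We follow \cite{AB} in passing to the inverse system and grouping the terms by
their degree in one variable. The extremal examples, and the last step of our
proof for $n=3$ with three middle coefficients, also come from there. We make
two simplifications. First, the form is invariant under translation along
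$(1,\dots,1)$, so the bound on each group of terms follows for all $n$ at once
from a lemma of Haj\'os \cite{Haj}, which takes a few lines to prove. Second, in
three variables we add up all the exponents in the support, and this one count
replaces the decompositions. No determinants and no Lefschetz theorems are used.

The remaining main result of \cite{AB} concerns the ideal generated by the
degree $d$ invariants of a diagonal action of $\mathbb{Z}/d\mathbb{Z}$. Such
ideals were studied by Mezzetti and Mir\'o-Roig \cite{MM2} and by Colarte,
Mezzetti, Mir\'o-Roig and Salat \cite{CMMS}, and \cite[Theorem 7.8]{AB}
determines which of them have the WLP. We reprove this as
Theorem~\ref{thm:cyclic} by evaluating forms at two points of one orbit.

\section{Preliminaries}

Throughout, $n\geq 3$, $d\geq 2$ and $\ell=x_1+\dots+x_n$, and $I\subset S$ is
an artinian ideal generated by monomials of degree $d$. Thus $x_i^d\in I$ for
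all $i$, and $(S/I)_j=S_j$ for $j<d$. We write
\[
\phi_I=\times\ell\colon (S/I)_{d-1}\longrightarrow (S/I)_d .
\]
The following facts are standard. The second is due to Migliore, Mir\'o-Roig and
Nagel \cite[Proposition 2.2]{MMN}.

\begin{lem}\label{lem:wlp}
\leavevmode
\begin{itemize}
\item[(i)] If multiplication by some linear form maps $(S/I)_{d-1}$ onto
$(S/I)_d$, then $S/I$ has the WLP.
\item[(ii)] If $\phi_I$ is neither injective nor surjective, then $S/I$ fails
the WLP.
\end{itemize}
\end{lem}

\begin{proof}
(i) The maps into degrees below $d$ are injective. The quotient of $S/I$ by the
linear form vanishes in degree $d$, hence in all higher degrees, so the other
maps are surjective.

(ii) Maximal rank is an open condition. So if some linear form gives maximal
rank from degree $d-1$ to degree $d$, then so does one with all coefficients
non-zero. Rescaling the variables turns it into $\ell$ and preserves $I$.
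\end{proof}

Let $S$ act on $R=\K[y_1,\dots,y_n]$ by $x_i\circ f=\partial f/\partial y_i$,
and let $\supp(f)$ be the set of monomials occurring in $f\in R$.

\begin{dfn}
A non-zero form $f\in R_d$ is \emph{admissible} if $\ell\circ f=0$ and none of
$y_1^d,\dots,y_n^d$ lies in $\supp(f)$.
\end{dfn}

Macaulay duality turns both theorems into statements about admissible forms.

\begin{lem}\label{lem:dual}
\leavevmode
\begin{itemize}
\item[(i)] If $\phi_I$ is not surjective, in particular if $S/I$ fails the WLP,
then there is an admissible $f$ with $|\supp(f)|\leq H_{S/I}(d)$.
\item[(ii)] If $f$ is admissible and $|\supp(f)|\leq\dim_\K S_{d-1}$, then there
is an ideal $I$ as above such that $H_{S/I}(d)=|\supp(f)|$ and $S/I$ fails the
WLP.
\end{itemize}
\end{lem}

\begin{proof}
The pairing $S_d\times R_d\to\K$ is perfect, and the monomials form dual bases
up to non-zero scalars. Hence $\phi_I$ is not surjective if and only if some
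non-zero $f\in R_d$ is orthogonal to $\ell S_{d-1}+I_d$. This orthogonality says
that $\ell\circ f=0$ and that $x^\alpha\notin I$ for every
$y^\alpha\in\supp(f)$, which proves (i).

For (ii), let $I$ be generated by the $x^\alpha$ of degree $d$ with
$y^\alpha\notin\supp(f)$. Then $I$ is artinian, $H_{S/I}(d)=|\supp(f)|$, and
$\phi_I$ is not surjective. Its source is at least as large as its target, so it
is not injective either, and Lemma~\ref{lem:wlp}(ii) applies.
\end{proof}

\section{On the number of terms of a form annihilated by $\ell$}

Let $\mathfrak m=(y_1-1,\dots,y_n-1)\subset R$. In one variable the next lemma
is due to Haj\'os \cite{Haj}. The version in several variables is also known,
see for instance \cite[Lemma 5]{IM}, and for forms it is equivalent to
\cite[Theorem 3.7]{AB}. We include the usual proof by differentiation.

\begin{lem}\label{lem:hajos}
A non-zero polynomial $g\in\mathfrak m^b$ has at least $b+1$ terms.
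\end{lem}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. If $b\geq 1$, then
$g(1,\dots,1)=0$, so $\supp(g)$ contains two monomials $y^\alpha$ and $y^\beta$,
say with $\alpha_j\neq\beta_j$. The polynomial
$y_j\,\partial g/\partial y_j-\alpha_jg$ lies in $\mathfrak m^{b-1}$. Its support
is contained in $\supp(g)$, and contains $y^\beta$ but not $y^\alpha$. By
induction it has at least $b$ terms, so $g$ has at least $b+1$.
\end{proof}

Given a non-zero form $f\in R_d$, let $e_i$ be its degree in $y_i$, and write
\[
f=\sum_{k=0}^{e_i}y_i^k\,g_{i,k},\qquad N=|\supp(f)|,\qquad
N_{i,k}=|\supp(g_{i,k})|,
\]
where $g_{i,k}$ does not involve $y_i$. Let $\mathfrak p_i\subset\mathfrak m$ be
the ideal generated by the differences $y_r-y_s$ with $r,s\neq i$. The
inequalities below are those of \cite[Proposition 4.2 and Theorem 5.1]{AB}.

\begin{prop}\label{prop:rows}
If $\ell\circ f=0$, then $g_{i,k}$ is a non-zero element of
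$\mathfrak p_i^{\,d-e_i}$ for all $i$ and all $0\leq k\leq e_i$. Consequently,
\begin{equation}\label{eq:rows}
N_{i,k}\geq d-e_i+1\qquad\text{and}\qquad N\geq (e_i+1)(d-e_i+1).
\end{equation}
\end{prop}

\begin{proof}
We may take $i=1$. The coefficient of $y_1^k$ in $\ell\circ f=0$ gives
$(k+1)g_{1,k+1}=-\ell\circ g_{1,k}$. Since $g_{1,e_1}\neq 0$, none of the
earlier $g_{1,k}$ is zero.

The equation $\ell\circ f=0$ also says that $f(y_1+t,\dots,y_n+t)$ does not
depend on $t$. Taking $t=-y_n$, we obtain
\[
f=f(y_1-y_n,\;y_2-y_n,\;\dots,\;y_{n-1}-y_n,\;0).
\]
Each monomial of $f$ has degree at least $d-e_1$ in the variables other than the
first, so the right hand side lies in $\mathfrak p_1^{\,d-e_1}$. The generators
of this ideal do not involve $y_1$, so it contains every $g_{1,k}$. Now
Lemma~\ref{lem:hajos} gives the first inequality, and summing over $k$ gives the
second.
\end{proof}

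\section{The bound in three variables}

In this section $n=3$. For $d\geq 3$ consider the admissible form
\[
F=(y_1-y_2)(y_1-y_3)(y_2-y_3)^{d-2}
 =\bigl(y_1^2-(y_2+y_3)y_1+y_2y_3\bigr)(y_2-y_3)^{d-2}.
\]
The coefficients of $y_1^2$ and of $y_1^0$ have $d-1$ terms each. The
coefficient of $y_1$ has the terms
$\pm\bigl(\binom{d-2}{j}-\binom{d-2}{j-1}\bigr)y_2^jy_3^{d-1-j}$ for
$0\leq j\leq d-1$, and such a term vanishes exactly when $2j=d-1$. So $F$ has
$3d-3$ terms for odd $d$ and $3d-2$ terms for even $d$. We show that no
admissible form has fewer.

\begin{prop}\label{prop:three}
If $f\in R_d$ is admissible, then $d\geq 3$ and $N\geq 3d-3$, with strict
inequality when $d$ is even.
\end{prop}

\begin{proof}
We have $e_i\leq d-1$ for all $i$, and Proposition~\ref{prop:rows} shows that
\begin{equation}\label{eq:div}
(y_2-y_3)^{d-e_1}(y_1-y_3)^{d-e_2}(y_1-y_2)^{d-e_3}\quad\text{divides}\quad f.
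\end{equation}
Hence $d\geq 3$. If $e_1\leq 2$, then \eqref{eq:div} makes $f$ a scalar multiple
of $F$, and we are done. By symmetry we may assume that all $e_i\geq 3$.

Suppose that the claim fails. Then $N\leq 3d-3$, and $d$ is even if $N=3d-3$.
By \eqref{eq:rows},
\[
N\geq (e_i+1)(d-e_i+1)=3d-3+(e_i-2)(d-2-e_i).
\]
So for each $i$, either $e_i=d-1$, or else $e_i=d-2$ and $N=3d-3$. In the second
case $d=e_i+2\geq 5$ is even, so $d\geq 6$.

Now we add up the exponents of $y_i$ over $\supp(f)$. By \eqref{eq:rows},
\begin{equation}\label{eq:sum}
\sum_{k=1}^{e_i}kN_{i,k}\;\geq\;(d-e_i+1)\binom{e_i+1}{2}\;\geq\;d(d-1).
\end{equation}
Indeed, the middle term is $d(d-1)$ if $e_i=d-1$, and it is
$\frac32(d-2)(d-1)$ if $e_i=d-2$, where $d\geq 6$. Every monomial of $f$ has
degree $d$, so the left hand sides for $i=1,2,3$ add up to $dN$. Therefore
$N\geq 3d-3$. It follows that $N=3d-3$, that $d$ is even, and that both
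inequalities in \eqref{eq:sum} are equalities for each $i$. In particular,
\begin{equation}\label{eq:tight}
N_{i,k}=d-e_i+1\qquad\text{for } 1\leq k\leq e_i .
\end{equation}

If all $e_i=d-2$, then equality in \eqref{eq:sum} forces $d=6$. By
\eqref{eq:div}, $f$ is then a scalar multiple of
$(y_1-y_2)^2(y_1-y_3)^2(y_2-y_3)^2$. The coefficient of $y_1^3$ in this form is
$-2(y_2+y_3)(y_2-y_3)^2$, which has four terms, contrary to \eqref{eq:tight}.

So we may assume that $e_1=d-1$. Then $N_{1,0}=N-2(d-1)=d-1$, which means that
$f$ contains all the monomials $y_2^jy_3^{d-j}$ with $0<j<d$. Thus
$e_2=e_3=d-1$, and the same conclusion holds for the other two pairs of
variables. In particular, with $m=d/2$, the coefficient $c_{rs}$ of
$y_r^my_s^m$ in $f$ is non-zero for all $r<s$. Since $N_{1,m}=2$, we have
$g_{1,m}=c_{12}y_2^m+c_{13}y_3^m$, and this is divisible by $y_2-y_3$. Arguing
in the same way with $g_{2,m}$ and $g_{3,m}$, we find
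\[
c_{12}+c_{13}=c_{12}+c_{23}=c_{13}+c_{23}=0 .
\]
Hence $c_{12}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The bound and the statement for $d=2$ follow from Lemma~\ref{lem:dual}(i) and
Proposition~\ref{prop:three}. For $d\geq 3$ we have
$\dim_\K S_{d-1}=3d-3+\frac12(d-2)(d-3)\geq|\supp(F)|$, so the bound is attained
by Lemma~\ref{lem:dual}(ii).
\end{proof}

\section{The bound in four or more variables}

Here Proposition~\ref{prop:rows} is all that is needed.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $f$ as in Lemma~\ref{lem:dual}(i), and a variable $y_i$ that occurs in $f$.
Then $1\leq e_i\leq d-1$, and \eqref{eq:rows} gives
\[
H_{S/I}(d)\geq N\geq (e_i+1)(d-e_i+1)=2d+(e_i-1)(d-1-e_i)\geq 2d .
\]
The form $(y_1-y_2)(y_3-y_4)^{d-1}$ is admissible and has $2d$ terms. Since
$\dim_\K S_{d-1}\geq\binom{d+2}{3}\geq 2d$, the bound is attained by
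Lemma~\ref{lem:dual}(ii).
\end{proof}

\section{Ideals generated by invariants of a cyclic group}

Assume that $\K$ contains a primitive $d$-th root of unity $\xi$. Given integers
$0\leq a_1,\dots,a_n\leq d-1$, put $\lambda_i=\xi^{a_i}$ and
$\sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Let $I$ be generated by
the forms $h\in S_d$ with $h(\sigma x)=h(x)$. As $\sigma$ is diagonal and
$\sigma^d=1$, this is a monomial ideal containing $x_1^d,\dots,x_n^d$.

In the following proof, the sufficiency of the condition is shown as in
\cite{MM2,AB}, and the failure of injectivity as in
\cite[Proposition 4.6]{CMMS}. For the failure of surjectivity, Altafi and Boij
compute the support of a difference of two $d$-th powers of linear forms
\cite[Lemma 7.6]{AB}, and use a second form when the $a_i$ take only two values.
Our argument is a dual version of their first construction. It covers both cases
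and needs no computation of supports.

\begin{thm}\label{thm:cyclic}
The algebra $S/I$ has the WLP if and only if some value occurs at least $n-1$
times among $a_1,\dots,a_n$.
\end{thm}

\begin{proof}
If, say, $a_1=\dots=a_{n-1}$, then $I\supset(x_1,\dots,x_{n-1})^d$. So
multiplication by $x_n$ maps onto $(S/I)_d$, and Lemma~\ref{lem:wlp}(i) applies.

Suppose that no value occurs $n-1$ times. The form
$\prod_{j=0}^{d-1}\ell(\sigma^jx)$ is a non-zero element of $I_d$ divisible by
$\ell$, so $\phi_I$ is not injective. After renumbering the variables, either
$\lambda_1,\lambda_2,\lambda_3$ are distinct or
$\lambda_1=\lambda_2\neq\lambda_3=\lambda_4$. Accordingly, let
\[
p=(\lambda_2-\lambda_3,\;\lambda_3-\lambda_1,\;\lambda_1-\lambda_2,\;0,\dots,0)
\qquad\text{or}\qquad p=(1,-1,1,-1,0,\dots,0).
\]
In both cases $\ell(p)=\ell(\sigma p)=0$, so every form in $I_d+\ell S_{d-1}$
takes the same value at $p$ and at $\sigma p$. The monomial $u=x_1^{d-1}x_3$
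does not, since $u(p)\neq 0$ and $u(\sigma p)=\lambda_1^{-1}\lambda_3\,u(p)$.
Thus $\phi_I$ is not surjective, and $S/I$ fails the WLP by
Lemma~\ref{lem:wlp}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
N.~Altafi and M.~Boij, \emph{The weak Lefschetz property of equigenerated
monomial ideals}, J. Algebra \textbf{556} (2020). Statement numbers refer to
arXiv:1807.02138.

\bibitem{AL1}
N.~Altafi and S.~Lundqvist, \emph{Monomial ideals and the failure of the strong
Lefschetz property}, arXiv:2107.00497.

\bibitem{AL2}
N.~Altafi and S.~Lundqvist, \emph{Forcing the weak Lefschetz property for
equigenerated monomial ideals}, arXiv:2306.03188.

\bibitem{CMMS}
L.~Colarte, E.~Mezzetti, R.~M. Mir\'o-Roig and M.~Salat, \emph{On the
coefficients of the permanent and the determinant of a circulant matrix.
Applications}, arXiv:1806.05905.

\bibitem{Haj}
G.~Haj\'os, \emph{Solution to Problem 41} (in Hungarian), Mat. Lapok \textbf{4}
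(1953), 40--41.

\bibitem{IM}
P.~Ingram and J.~Mello, \emph{Post-critically finite polynomials over cyclotomic
closures of number fields}, arXiv:2610.15257.

\bibitem{MM}
E.~Mezzetti and R.~M. Mir\'o-Roig, \emph{The minimal number of generators of a
Togliatti system}, arXiv:1506.05914.

\bibitem{MM2}
E.~Mezzetti and R.~M. Mir\'o-Roig, \emph{Togliatti systems and Galois
coverings}, arXiv:1611.05620.

\bibitem{MMN}
J.~C. Migliore, R.~M. Mir\'o-Roig and U.~Nagel, \emph{Monomial ideals, almost
complete intersections and the weak Lefschetz property}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 229--257.

\end{thebibliography}

\end{document}
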